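\documentclass{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\hyper}[1]{\mathbf{#1}}
\newcommand{\restr}[2]{{#1}_{\lceil #2}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Invt}{\widetilde{\mathrm{Inv}}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\sgn}{sgn}

\title{Generalised flip order via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The generalised flip order is a partial order on the faces of a nestohedron. Curien, Delcroix-Oger and Obradovi\'c characterised it by generalised inversions when the hypergraph is right-filled, and proved that shuffle products of faces are sums over its intervals. We give short proofs of both theorems. They rest on one fact: the face determined by a real function on the vertices of a hereditarily ordered hypergraph depends monotonically on the signs of the differences of its values. As an application, we show that the order is a lattice for right-filled hypergraphs.
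\end{abstract}

\section{Introduction}

In this article we revisit the generalised flip order on the faces of a nestohedron. Its generating relation is due to Curien and Laplante-Anfossi, and the order was studied by Curien, Delcroix-Oger and Obradovi\'c in \cite{CDO}. It extends the flip order on the vertices of graph associahedra \cite{BM}, as well as the orders on the faces of permutohedra and associahedra of \cite{KLNPS,PR}.

There are two theorems in \cite{CDO}. The \emph{inversion theorem} \cite[\S 3.3]{CDO} compares two faces through their generalised inversions, provided that the hypergraph is right-filled. The \emph{interval theorem} \cite[\S 4.2]{CDO} writes the shuffle product of \cite{CDO1}, and each of the operations that compose it, as a sum over an interval. They are proved there separately, by case analyses on trees.

\smallskip
We deduce both, in full generality, from one proposition. A function $x$ on the vertices of the hypergraph determines a face $\pi(x)$: put the minima of $x$ at the root of a tree, remove them, and continue in each connected component. Two functions are compared through the signs of the differences $x(b)-x(a)$, for $a<b$. Walking along the segment between them shows that $\pi$ is monotone. It then remains to choose the functions, and for both theorems one simply numbers the nodes of a forest in preorder.

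\smallskip
Several ingredients are classical. Up to sign, $\pi$ describes the normal fan of the nestohedron \cite{Post,PRW}. Comparison of signs is the facial weak order on ordered partitions \cite{KLNPS,DHP,DHMP}, and following a segment is a standard device for hyperplane arrangements. Orders and products have been transported from the permutohedron to associahedra in \cite{LR,PR,CP}. Closest to our approach, Barnard and McConville \cite{BM} treat the vertices of right-filled graph associahedra by means of a projection from permutations and a section of it. Our contribution is to make this strategy work for all faces of all hereditarily ordered nestohedra. The elementary arguments that we take over from \cite{CDO} are credited where they occur and are written out, so that the proofs of the two theorems rely on no outside result.

\medskip
We recall hypergraphs and constructs in \S\ref{reminders}. In \S\ref{gfo}, we prove that $\pi$ is monotone (Proposition~\ref{key}) and deduce the inversion theorem (Theorem~\ref{inv-thm}). The interval theorem (Theorem~\ref{int-thm}) is proved in \S\ref{shuffle}. In \S\ref{discussion}, we compare our proofs with the original ones and answer two questions of \cite{CDO}.

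\medskip
\noindent{\bf Notation}. For subsets $Y,Z$ of a totally ordered set, $Y<Z$ means that $y<z$ for all $y\in Y$ and $z\in Z$. In a poset, $[S,T]$ is the set of all $R$ such that $S\leq R\leq T$.

\section{Reminders on nestohedra}\label{reminders}

We use the language of \cite{DP,COI}, as in \cite{CDO}.

\subsection{Hypergraphs}

A \emph{hypergraph} $\hyper{H}$ on a finite non-empty set $H$ of vertices is a family of non-empty subsets of $H$, its \emph{hyperedges}, which includes all singletons. A non-empty set $K\subseteq H$ is a \emph{tube} if, whenever $K$ is cut into two non-empty parts, some hyperedge contained in $K$ meets both. The hyperedges contained in a tube $K$ form a hypergraph, written $\hyper{K}$. The \emph{components} of a set $W\subseteq H$ are the maximal tubes contained in $W$. They partition $W$, and every tube or hyperedge contained in $W$ lies in one of them. We write $\hyper{H},X\leadsto K_1,\dots,K_n$ when the $K_j$ are the components of $H\setminus X$.

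All our hypergraphs are \emph{connected}, i.e., $H$ is a tube, and \emph{ordered}, i.e., $H$ carries a total order. We call $\hyper{H}$ \emph{hereditarily ordered} if the components of every subset of $H$ can be listed as $K_1<\dots<K_n$, and we then always list them in this way. This property passes to tubes.

\subsection{Constructs}

The faces of the nestohedron of $\hyper{H}$ are indexed by rooted trees called \emph{constructs}. Recursively, a construct $S:\hyper{H}$ has the form $X(S_1,\dots,S_n)$, where the root $X$ is a non-empty subset of $H$, where $\hyper{H},X\leadsto K_1,\dots,K_n$, and where $S_j:\hyper{K}_j$. The recursion stops when $X=H$ and $n=0$. Thus the nodes of $S$ partition $H$. The \emph{support} of a tree is the union of its nodes; the subtree of $S$ rooted at any node has a tube as support. To \emph{contract} the edge between a parent $U$ and a child $V$ is to merge them into one node $U\cup V$.

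\section{Generalised flip order}\label{gfo}

\subsection{Definition of the order}

\begin{definition}
For $S,T:\hyper{H}$, we write $S\lessdot T$ in two situations:
\begin{itemize}
\item (\emph{fusion}) $T$ is obtained from $S$ by contracting an edge whose parent $U$ and child $V$ satisfy $U>V$;
\item (\emph{split}) $S$ is obtained from $T$ by contracting an edge whose parent $U$ and child $V$ satisfy $U<V$.
\end{itemize}
The \emph{generalised flip order} $\leq$ is the reflexive and transitive closure of $\lessdot$.
\end{definition}

The following observation comes from \cite[\S 3.1]{CDO}.

\begin{lemma}\label{root}
Let $S=X(S_1,\dots,S_n)$ and $T=X(T_1,\dots,T_n)$ have the same root. Then $S\leq R\leq T$ if and only if $R=X(R_1,\dots,R_n)$ with $S_j\leq R_j\leq T_j$ for all $j$. Moreover, $\leq$ is a partial order.
\end{lemma}

\begin{proof}
A step $\lessdot$ that changes the root decreases one of its minimum and maximum, and fixes the other. Hence no such step occurs in a chain from $S$ to $T$. The remaining steps are exactly the steps inside one of the subtrees grafted on the root, which proves the first claim. Taking $T=S$ gives antisymmetry, by induction on $|H|$.
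\end{proof}

\subsection{Generalised flip order and heights}

By a \emph{forest on $H$} we mean a rooted forest whose nodes are the blocks of a partition of $H$. Constructs are examples.

\begin{definition}
A \emph{height} of a forest on $H$ is a function $x:H\to\mathbb{R}$ which is constant on each node, and strictly larger on a child than on its parent.
\end{definition}

Every function $x:H\to\mathbb{R}$ is a height of exactly one construct $\pi_{\hyper{H}}(x)$. Indeed, its root must be the set $X$ on which $x$ is minimal, so that
\begin{equation}\label{pi}
\pi_{\hyper{H}}(x)=X\bigl(\pi_{\hyper{K}_1}(x),\dots,\pi_{\hyper{K}_n}(x)\bigr),\qquad\text{where }\hyper{H},X\leadsto K_1,\dots,K_n.
\end{equation}
Here and below, restrictions of $x$ are still denoted by $x$. For $a<b$ in $H$, we set
\[
s_x(a,b)=\sgn\bigl(x(b)-x(a)\bigr)\in\{-1,0,1\},
\]
and we write $x\preceq y$ if $s_x(a,b)\leq s_y(a,b)$ for all $a<b$. Reversing the order of $H$ reverses both $\lessdot$ and $\preceq$, and affects neither $\pi_{\hyper{H}}$ nor the property of being hereditarily ordered. We refer to this as \emph{symmetry}.

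\begin{proposition}\label{key}
\leavevmode
\begin{itemize}
\item[(a)] If $S\lessdot T$, then there are heights $x$ of $S$ and $y$ of $T$ such that $x\preceq y$.
\item[(b)] If $\hyper{H}$ is hereditarily ordered and $x\preceq y$, then $\pi_{\hyper{H}}(x)\leq\pi_{\hyper{H}}(y)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By symmetry, we may assume that a node of $S$ is split into a parent $U$ and a child $V$, with $U<V$. Take a height $x$ of $S$ with distinct integer values on distinct nodes, and add $1/2$ on $V$. The result $y$ is a height of $T$. The only signs that change are those on $U\times V$, and they go from $0$ to $1$.

\smallskip
(b) We use induction on $|H|$. Say that $y$ \emph{refines} $x$ if $x(a)<x(b)$ implies $y(a)<y(b)$, for all $a,b\in H$.

We first reduce to the case where $y$ refines $x$. Let $z_t=(1-t)x+ty$ for $0\leq t\leq 1$. For $a<b$, the function $t\mapsto z_t(b)-z_t(a)$ is affine, so its sign is monotone in $t$. This sign is non-decreasing, because $x\preceq y$. Hence $z_t\preceq z_{t'}$ for $t\leq t'$. Choose $0=t_0<t_1<\dots<t_{2m}=1$ so that the isolated zeros in $[0,1]$ of these finitely many affine functions are among $t_0,t_2,\dots,t_{2m}$. For odd $k$, the function $z_{t_k}$ then refines both $z_{t_{k-1}}$ and $z_{t_{k+1}}$. By transitivity we may therefore assume that one of $x,y$ refines the other, and by symmetry that $y$ refines $x$.

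Let $X$ and $Y$ be the sets on which $x$ and $y$ are minimal. Refinement gives $Y\subseteq X$. Moreover $Y<X\setminus Y$, since a pair $a<b$ with $a\in X\setminus Y$ and $b\in Y$ would have $s_x(a,b)=0$ and $s_y(a,b)=-1$. Let $\hyper{H},Y\leadsto K_1<\dots<K_n$, and put
\[
V_j=X\cap K_j,\qquad Z_j=Y\cup V_1\cup\dots\cup V_j.
\]
Let $R_j$ be the construct with root $Z_j$ which carries $\pi_{\hyper{L}}(x)$ on each component $L$ of $H\setminus Z_j$. If $V_j$ is empty, then $R_j=R_{j-1}$. Otherwise $V_j$ is the root of $\pi_{\hyper{K}_j}(x)$. As $K_j$ is a component of $H\setminus Z_{j-1}$, the node $V_j$ is then a child of $Z_{j-1}$ in $R_{j-1}$, and contracting this edge gives $R_j$. Since $Z_{j-1}<V_j$, we have a split $R_j\lessdot R_{j-1}$. Now $Z_n=X$ and $Z_0=Y$, so
\begin{align*}
\pi_{\hyper{H}}(x)=R_n\leq R_0&=Y\bigl(\pi_{\hyper{K}_1}(x),\dots,\pi_{\hyper{K}_n}(x)\bigr)\\
&\leq Y\bigl(\pi_{\hyper{K}_1}(y),\dots,\pi_{\hyper{K}_n}(y)\bigr)=\pi_{\hyper{H}}(y),
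\end{align*}
where the last inequality holds by induction.
\end{proof}

We next describe the heights to which we shall apply this proposition. A forest on $H$ is \emph{ordered} if its trees, and likewise the subtrees grafted on any one node, can be drawn from left to right so that their supports increase. Constructs of hereditarily ordered hypergraphs are ordered. A pair $a<b$ is \emph{incomparable} in a forest if $a$ and $b$ lie in different nodes, neither of which descends from the other. A height $x$ is a \emph{lower} (resp.\ \emph{upper}) height if $s_x=-1$ (resp.\ $s_x=1$) on all incomparable pairs.

The next lemma is the analogue for heights of the fact, due to Bj\"orner and Wachs \cite{BW}, that the linear extensions of a recursively labelled forest form an interval of the weak order.

\begin{lemma}\label{extreme}
An ordered forest has a lower height $x^-$ and an upper height $x^+$. Each of its heights $x$ satisfies $x^-\preceq x\preceq x^+$.
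\end{lemma}

\begin{proof}
Number the nodes in preorder, i.e., go through the trees one after the other, visiting first the root and then, recursively, the subtrees grafted on it. Going always from left to right gives a height $x^+$, and going from right to left gives a height $x^-$. If $a<b$ is incomparable, then $a$ lies to the left of $b$, so $s_{x^+}(a,b)=1$ and $s_{x^-}(a,b)=-1$. On any other pair, all heights have the same sign.
\end{proof}

\subsection{Generalised flip order and inversions}

For $S:\hyper{H}$, let $\Inv(S)$ be the set of pairs $a<b$ such that the node of $b$ is a proper descendant of the node of $a$. Let $\Invt(S)$ be the set of pairs $a<b$ that lie in the same node. These are the \emph{generalised inversions} of $S$.

\begin{definition}
The hypergraph $\hyper{H}$ is \emph{right-filled} if, for all vertices $a<b<c$ and every hyperedge $E$ containing $a$ and $c$, some hyperedge $E'$ satisfies $\{b,c\}\subseteq E'\subseteq(E\setminus\{a\})\cup\{b\}$.
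\end{definition}

We need two consequences of this condition. Both are essentially in \cite[\S 3.3]{CDO}.

\begin{lemma}\label{filled}
Let $\hyper{H}$ be right-filled. Then $\hyper{H}$ is hereditarily ordered, and for every tube $K$ and every $a\in K$, the set $\{c\in K\mid c\geq a\}$ is a tube.
\end{lemma}

\begin{proof}
Let $K$ be a component of a set $W$, and suppose that some $b\in W\setminus K$ satisfies $\min K<b<\max K$. As $K$ is a tube, some hyperedge in $K$ has elements $a<b$ and $c>b$. Right-filledness joins $b$ to $c$ by a hyperedge in $W$, which contradicts $b\notin K$. So no component of $W$ has an element between the extremes of another, and $\hyper{H}$ is hereditarily ordered.

For the second claim, it suffices to remove one vertex at a time. Let $a<b$ be the two smallest elements of a tube $K$, and let $L$ be the component of $b$ in $K\setminus\{a\}$. If a hyperedge $E\subseteq K$ contains $a$, then right-filledness joins each $c\in E\setminus\{a,b\}$ to $b$ by a hyperedge in $K\setminus\{a\}$, so $E\subseteq L\cup\{a\}$. Any other hyperedge in $K$ lies in $L$ or avoids $L\cup\{a\}$. As $K$ is a tube, $K=L\cup\{a\}$.
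\end{proof}

\begin{theorem}[{\cite[\S 3.3]{CDO}}]\label{inv-thm}
Let $\hyper{H}$ be right-filled and let $S,T:\hyper{H}$. Then $S\leq T$ if and only if
\begin{equation}\label{incl}
\Inv(S)\subseteq\Inv(T)\quad\text{and}\quad\Invt(S)\subseteq\Invt(T)\cup\Inv(T).
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{filled} and~\ref{extreme}, every construct $S$ has a lower height $x_S^-$. Its sign is $1$ on $\Inv(S)$, $0$ on $\Invt(S)$, and $-1$ on all other pairs. So \eqref{incl} says exactly that $x_S^-\preceq x_T^-$, and this implies $S\leq T$ by Proposition~\ref{key}(b).

For the converse, as \eqref{incl} is transitive, we may assume $S\lessdot T$. Take heights $x\preceq y$ of $S$ and $T$ by Proposition~\ref{key}(a), and let $(a,b)\in\Inv(S)\cup\Invt(S)$. Let $K$ consist of the vertices $c\geq a$ in the subtree of $S$ rooted at the node of $a$. It contains $a$ and $b$, and it is a tube by Lemma~\ref{filled}. For $c\in K$ we have $x(c)\geq x(a)$, and hence $y(c)\geq y(a)$.

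Now compute $T=\pi_{\hyper{H}}(y)$ by the recursion \eqref{pi}. The tube $K$ stays inside a single component until it meets a root, and this root contains $a$, because $a$ minimises $y$ on $K$. Hence $b$ lies in the subtree of $T$ rooted at the node of $a$, that is, $(a,b)\in\Inv(T)\cup\Invt(T)$. If moreover $(a,b)\in\Inv(S)$, then $x(a)<x(b)$, so $y(a)<y(b)$ and $(a,b)\in\Inv(T)$.
\end{proof}

\begin{remark}
The first paragraph of the proof shows that \eqref{incl} implies $S\leq T$ for every hereditarily ordered hypergraph. Read backwards, the numbering $x_S^-$ is the postorder encoding that a footnote of \cite[\S 3.3]{CDO} uses to explain the word ``inversion''.
\end{remark}

\subsection{Heights and restriction}

Let $\hyper{G}$ be a hypergraph on a subset $G\subseteq H$, with the induced order, such that every tube of $\hyper{G}$ is a tube of $\hyper{H}$. We do not assume that $\hyper{G}$ consists of the hyperedges of $\hyper{H}$ contained in $G$. Let $S=X(S_1,\dots,S_n):\hyper{H}$, with $S_j:\hyper{K}_j$. The \emph{restriction} $\restr{S}{\hyper{G}}:\hyper{G}$ of \cite{CDO1} is defined recursively.
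\begin{itemize}
\item If $X\cap G=\emptyset$, then $G$ lies in some $K_j$, and $\restr{S}{\hyper{G}}=\restr{(S_j)}{\hyper{G}}$.
\item Otherwise, let $\hyper{G},X\cap G\leadsto G_1,\dots,G_m$. Each $G_l$ lies in some $K_{j_l}$, and
$\restr{S}{\hyper{G}}=(X\cap G)\bigl(\restr{(S_{j_1})}{\hyper{G}_1},\dots,\restr{(S_{j_m})}{\hyper{G}_m}\bigr)$.
\end{itemize}

\begin{lemma}\label{restriction}
We have $\restr{\pi_{\hyper{H}}(x)}{\hyper{G}}=\pi_{\hyper{G}}(x)$ for every $x:H\to\mathbb{R}$. If $\hyper{G}$ is hereditarily ordered, then $S\leq T$ implies $\restr{S}{\hyper{G}}\leq\restr{T}{\hyper{G}}$.
\end{lemma}

\begin{proof}
If the set $X$ of minima of $x$ meets $G$, then $X\cap G$ is the set of minima of $x$ on $G$. So the equality follows from \eqref{pi} by induction on $|H|$. If $S\lessdot T$, take heights $x\preceq y$ by Proposition~\ref{key}(a), restrict them to $G$, and apply Proposition~\ref{key}(b) to $\hyper{G}$.
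\end{proof}

\section{Shuffle product}\label{shuffle}

We recall the product of \cite{CDO1} in \S\ref{framework} and describe it by intervals in \S\ref{intervals}.

\subsection{Teams, delegations and shuffle product}\label{framework}

\begin{definition}
An \emph{ordered strict team}, or \emph{team} for short, is a tuple $\tau=((\hyper{H}_1,\dots,\hyper{H}_p),\hyper{H})$ of hereditarily ordered hypergraphs such that $H_1<\dots<H_p$ partition $H$, and every tube of each $\hyper{H}_i$ is a tube of $\hyper{H}$. A \emph{delegation} on $\tau$ is a tuple $\delta=(C_1,\dots,C_p)$ of constructs $C_i:\hyper{H}_i$. We regard $\delta$ as an ordered forest on $H$.
\end{definition}

In \cite{CDO}, the team is also required to belong to an associative clan. We shall not need this assumption.

Let $\emptyset\neq X\subseteq H$ and $\hyper{H},X\leadsto K_1,\dots,K_n$. For each $i$, every component of $H_i\setminus X$ in $\hyper{H}_i$ lies in some $K_j$. Those lying in $K_j$, with the hyperedges that they inherit from the $\hyper{H}_i$, form together with $\hyper{K}_j$ a team $\tau_j^X$. The \emph{measure} of a construct $U=X(U_1,\dots,U_n):\hyper{H}$ is
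\[
\mu^\tau(U)=\bigl|\{i\mid X\cap H_i\neq\emptyset\}\bigr|-1+\sum_{j=1}^n\mu^{\tau_j^X}(U_j).
\]

For $\emptyset\neq B\subseteq\{1,\dots,p\}$, let $X_B$ be the union of the roots of the $C_b$ with $b\in B$, and let $\hyper{H},X_B\leadsto K_1,\dots,K_n$. Delete these roots from the forest $\delta$. The resulting trees with support in $K_j$ form a delegation $\delta_j^B$ on $\tau_j^{X_B}$. Given $q\in\mathbb{R}$, the \emph{shuffle product} is defined recursively, grafting being extended multilinearly, by
\[
{\ast}(\delta)=\sum_{B\neq\emptyset}q^{|B|-1}\,{\ast_B}(\delta),\qquad
{\ast_B}(\delta)=X_B\bigl({\ast}(\delta_1^B),\dots,{\ast}(\delta_n^B)\bigr).
\]
The endpoints of the intervals are given by the recursions
\begin{align*}
\diagup(\delta)&=\diagup^{\{p\}}(\delta),&
\diagup^B(\delta)&=X_B\bigl(\diagup(\delta_1^B),\dots,\diagup(\delta_n^B)\bigr),\\
\diagdown(\delta)&=\diagdown_{\{1\}}(\delta),&
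\diagdown_B(\delta)&=X_B\bigl(\diagdown(\delta_1^B),\dots,\diagdown(\delta_n^B)\bigr).
\end{align*}

\subsection{Shuffle product via intervals}\label{intervals}

Let $\Sh(\delta)$ be the set of all $U:\hyper{H}$ such that $\restr{U}{\hyper{H}_i}=C_i$ for every $i$, and let $\Sh_B(\delta)$ be the subset of those with root $X_B$.

\begin{theorem}[{\cite[\S 4.2]{CDO}}]\label{int-thm}
For every delegation $\delta=(C_1,\dots,C_p)$ on a team $\tau$ and every $\emptyset\neq B\subseteq\{1,\dots,p\}$, we have
\begin{equation}\label{sets}
\Sh(\delta)=[\diagup(\delta),\diagdown(\delta)],\qquad
\Sh_B(\delta)=[\diagup^B(\delta),\diagdown_B(\delta)],
\end{equation}
and the products are the following sums over these intervals:
\begin{equation}\label{sums}
{\ast}(\delta)=\sum_{U\in\Sh(\delta)}q^{\mu^\tau(U)}\,U,\qquad
{\ast_B}(\delta)=\sum_{U\in\Sh_B(\delta)}q^{\mu^\tau(U)-|B|+1}\,U.
\end{equation}
\end{theorem}

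\begin{proof}
By Lemma~\ref{restriction}, $\pi_{\hyper{H}}(x)$ restricts to $C_i$ exactly when $x$ restricts to a height of $C_i$. Thus
\begin{equation}\label{star}
\pi_{\hyper{H}}(x)\in\Sh(\delta)\iff x\text{ is a height of the forest }\delta.
\end{equation}

Let $x^-$ and $x^+$ be a lower and an upper height of $\delta$ (Lemma~\ref{extreme}). The function $x^+$ is minimal exactly on the root of $C_1$, and it restricts to an upper height of each $\delta_j^{\{1\}}$. By induction on $|H|$, we get $\pi_{\hyper{H}}(x^+)=\diagdown(\delta)$. Symmetrically, $\pi_{\hyper{H}}(x^-)=\diagup(\delta)$. In particular, both constructs belong to $\Sh(\delta)$.

If $U\in\Sh(\delta)$, then any height $x$ of $U$ is a height of $\delta$ by \eqref{star}. So $x^-\preceq x\preceq x^+$, and Proposition~\ref{key}(b) gives $\diagup(\delta)\leq U\leq\diagdown(\delta)$. Conversely, if these inequalities hold, then Lemma~\ref{restriction} gives $C_i\leq\restr{U}{\hyper{H}_i}\leq C_i$ for all $i$, so $U\in\Sh(\delta)$. This proves the first equality of \eqref{sets}.

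A height of $\delta$ is minimal exactly on $X_B$, for a unique $B$. A function which is minimal exactly on $X_B$ is a height of $\delta$ if and only if it restricts to a height of each $\delta_j^B$. By \eqref{pi} and \eqref{star}, $\Sh(\delta)$ is therefore the disjoint union of the sets
\begin{equation}\label{decomp}
\Sh_B(\delta)=\bigl\{X_B(U_1,\dots,U_n)\bigm|U_j\in\Sh(\delta_j^B)\text{ for all }j\bigr\}.
\end{equation}
The second equality of \eqref{sets} now follows from the first, applied to the $\delta_j^B$, and from Lemma~\ref{root}.

Finally, we prove \eqref{sums} by induction on $|H|$. Expand each ${\ast}(\delta_j^B)$ in the definition of ${\ast_B}(\delta)$. By \eqref{decomp}, we obtain each $U\in\Sh_B(\delta)$ once. The exponent of $q$ is the sum of the measures of the $U_j$, which is $\mu^\tau(U)-|B|+1$. Multiplying by $q^{|B|-1}$ and summing over $B$ gives the formula for ${\ast}(\delta)$.
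\end{proof}

\begin{example}
Let $\hyper{H}$ be the path on $1,2,3,4$, let $\hyper{H}_1=\{\{1\},\{2\},\{3\},\{1,2,3\}\}$ and let $\hyper{H}_2=\{\{4\}\}$. We omit the braces of singleton nodes and take $\delta=(1(2,3),\,4)$. The two preorder traversals of this forest are $4,1,3,2$ and $1,2,3,4$. Hence ${\ast}(\delta)$ is a sum over the interval $[\,4(1(3(2))),\,1(2(3(4)))\,]$.
\end{example}

\section{Discussion}\label{discussion}

\subsection{Comparison with the original proofs}

In \cite{CDO}, the implication from \eqref{incl} to $S\leq T$ is a double induction on numbers of inversions. It rests on two lemmas that build a construct between $S$ and $T$. The first is proved by a long case analysis along chains of hyperedges, and the similar verification for the second is omitted. Here the segment from $x_S^-$ to $x_T^-$ supplies the intermediate constructs, and their inversions need not be tracked.

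The original proof of the interval theorem examines how each kind of step $\lessdot$ restricts, establishes inequalities between the four endpoints by a simultaneous induction, and imports \eqref{sums} from \cite{CDO1}. Here restriction of constructs becomes restriction of functions, and the inequalities are replaced by $x^-\preceq x\preceq x^+$.

For the two theorems together, only one chain of splits is written down, namely $R_n\leq\dots\leq R_0$ in Proposition~\ref{key}. It is an instance of what is called squashing in \cite[\S 3.2]{CDO}.

\subsection{Two further consequences}

Heights also settle two of the questions listed in \cite[\S 5.3]{CDO}. For the first, we use the theorem of \cite{KLNPS} (see also \cite{DHP,DHMP}) that the sign vectors $s_x$, for $x:H\to\mathbb{R}$, form a lattice under the componentwise order.

\begin{corollary}
If $\hyper{H}$ is right-filled, then its generalised flip order is a lattice.
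\end{corollary}

\begin{proof}
The construct $\pi_{\hyper{H}}(x)$ depends only on $s_x$, so $\pi_{\hyper{H}}$ is a monotone map on this lattice. Let $\lambda(S)$ be the sign vector of $x_S^-$. Then $\pi_{\hyper{H}}(\lambda(S))=S$, and $\lambda$ is monotone by Theorem~\ref{inv-thm}. So $J=\pi_{\hyper{H}}(\lambda(S)\vee\lambda(T))$ lies above $S$ and $T$. If $R\geq S,T$, then $\lambda(R)\geq\lambda(S)\vee\lambda(T)$, whence $R\geq J$. Thus $J$ is the join of $S$ and $T$. Meets are obtained in the same way.
\end{proof}

The second question concerns \emph{constructions}, i.e., constructs all of whose nodes are singletons. A \emph{flip} from a construction $S$ to a construction $T$ is a chain $S\lessdot R\lessdot T$. The following statement is proved in \cite[\S 3.2]{CDO} for hereditarily ordered hypergraphs. That hypothesis can be dropped.

\begin{proposition}
For any ordered hypergraph $\hyper{H}$, two constructions satisfy $S\leq T$ if and only if a sequence of flips leads from $S$ to $T$.
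\end{proposition}

\begin{proof}
Flips go up by definition. For the converse, given $x$, break its ties so as to get an injective function $\bar x$ whose signs are those of $x$, with $0$ replaced by $-1$. On a tube $K$, the function $\bar x$ is minimal at the largest element of the root of $\restr{\pi_{\hyper{H}}(x)}{\hyper{K}}$, by Lemma~\ref{restriction}. Hence $\pi_{\hyper{H}}(\bar x)$ depends only on $\pi_{\hyper{H}}(x)$, and the two are equal if the latter is a construction. Also, $x\preceq y$ implies $\bar x\preceq\bar y$. Applying Proposition~\ref{key}(a) to each step of a chain from $S$ to $T$, we are left to lead from $\pi_{\hyper{H}}(x)$ to $\pi_{\hyper{H}}(y)$ by flips when $x\preceq y$ are injective.

On injective functions, $\preceq$ is the weak order on permutations, which is generated by adjacent transpositions. So we may assume that $y$ is obtained from $x$ by exchanging two consecutive values $x(b)<x(a)$, with $a<b$. The recursions \eqref{pi} for $x$ and $y$ agree unless they reach a tube that contains $a$ and $b$ and on which these are the two smallest values. In that case, $a$ is a child of $b$ in $\pi_{\hyper{H}}(x)$, and $b$ is a child of $a$ in $\pi_{\hyper{H}}(y)$. Contracting either edge gives $\pi_{\hyper{H}}((x+y)/2)$, so we have a flip.
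\end{proof}

\end{document}
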